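\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Random ``have your cookie and eat it'' environments]
{Transience/Recurrence and the exact speed of a random walk in a random ``have your cookie and eat it'' environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A walker on the integers steps right from $x$ with probability $\omega(x)$ up to its first left step from $x$, and makes fair steps from $x$ afterwards. We treat stationary, ergodic environments with values anywhere in $(0,1)$. Let $\bar a$ be the mean of $\omega(0)/(1-\omega(0))$. We prove that the walk is transient if and only if $\bar a>2$, which was known for $\omega\ge\frac12$. We also give an exact formula for the speed, which was known for constant $\omega$. For IID environments the speed is a ratio of two explicit series. The condition $\bar a>3$ is always necessary for positive speed. It is sufficient under a summability condition that covers all IID and periodic environments. We also characterize the one-site distributions that force positive speed.
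\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $\omega=\{\omega(x)\}_{x\in\ZZ}$ take values in $(0,1)$. The random walk in the ``have your cookie and eat it'' environment $\omega$ is the nearest neighbor process $\{X_n\}_{n=0}^\infty$, with $X_0=0$, that moves as follows. If it is at $x$ and has never jumped from $x$ to $x-1$, it goes to $x+1$ with probability $\omega(x)$. If it has made such a jump, it goes to $x+1$ with probability $\frac12$. Thus each site holds one cookie, which is used up by the first left jump from that site.

In the more familiar excited random walks \cite{BW,Z}, a cookie is used up at every visit. For those walks the thresholds for transience and for positive speed were found by Zerner \cite{Z} and by Basdevant and Singh \cite{BS}. Kosygina and Zerner \cite{KZ} extended them to bounded IID stacks of cookies with biases in both directions. Further extensions cover stacks generated by a finite Markov chain \cite{KP} and bounded stacks that are Markovian in space \cite{T}. These results give no formula for the speed. For stationary, ergodic stacks with biases in both directions, even the transience threshold is listed as open in \cite{T}.

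The present model is due to Pinsky \cite{P}, who assumed $\omega\ge\frac12$. He showed that in a stationary, ergodic environment the walk is transient exactly when the mean of $\frac{\omega(0)}{1-\omega(0)}$ exceeds $2$. For $\omega\equiv p$, he showed that the speed is zero if $p<\frac34$ and positive if $p>\frac34$. He conjectured that the speed is $4p-3$ for $p>\frac34$, and that the probability of never going left of the starting point is $\frac{3p-2}{2p-1}$ for $p>\frac23$, and he proved these formulas for large $p$. Carper \cite{C} has recently proved both conjectures by a generating function analysis. He also notes that the thresholds for constant $\omega$ can be deduced from \cite{KP}. We know of no earlier formula for the speed in a non-constant environment.

In this paper we remove the assumption $\omega\ge\frac12$ from the transience criterion, and we compute the speed without assuming that $\omega$ is constant. Throughout, $\omega$ is stationary and ergodic, with no moment or uniform ellipticity assumption. Periodic environments are included by means of a uniformly distributed shift. We write $P^\omega$, $E^\omega$ for probability and expectation given $\omega$, and $\PP$, $\EE$ for their averages over $\omega$. Put
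$$
a_x=\frac{\omega(x)}{1-\omega(x)},\qquad \bar a=\EE a_0\in(0,\infty],\qquad T_x=\inf\{n\ge0:X_n=x\},
$$
and let $U_0$ be the total number of jumps from $0$ to $-1$. We call the walk recurrent if it visits every site infinitely often. We start with a lemma of a standard type; compare \cite{Z,P,ABO}.

\begin{lemma}\label{basic}
i. Either $U_0=\infty$ a.s.\ and the walk is a.s.\ recurrent, or $U_0<\infty$ a.s.\ and $X_n\to\infty$ a.s.

ii. Almost surely, $\lim_{n\to\infty}X_n/n=v$, where $v=(1+2\EE U_0)^{-1}\in[0,1]$.
\end{lemma}

Our first theorem decides between the two alternatives.

\begin{theorem}\label{tr}
For every stationary, ergodic environment with values in $(0,1)$, the walk is a.s.\ recurrent if $\bar a\le2$, and $X_n\to\infty$ a.s.\ if $\bar a>2$.
\end{theorem}

\noindent\textbf{Remark.} For $\omega\ge\frac12$ this is \cite[Theorem 2]{P}. The proof there uses the fact that the cookies left behind by a transient walk carry positive drift. That is not evident once cookies may point to the left, particularly when $\bar a=2$. We restore positivity by modifying the process of left jumps near $0$.
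\medskip

We turn to the speed, beginning with IID environments.

\begin{theorem}\label{iid}
Let $\omega$ be IID with $\bar a>2$, and put
$$
c_0=1,\qquad c_k=\prod_{j=1}^k\EE\,\frac{j+1}{j+a_0},\quad k\ge1.
$$
Then $\sum_kc_k<\infty$, and
\begin{equation}\label{iidformula}
v=\frac{\sum_{k\ge0}c_k}{\sum_{k\ge0}(2k+1)c_k},\qquad
\PP(T_{-1}=\infty)=\frac{\sum_{k\ge0}c_k/(k+1)}{\sum_{k\ge0}c_k}.
\end{equation}
Moreover, $v>0$ if and only if $\bar a>3$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\omega$ be IID with $3<\bar a<\infty$.

i. If $\omega(0)=p$ with probability $\lambda$ and $\omega(0)=\frac12$ otherwise, then
$$
v=\frac{\lambda(2p-1)-2(1-p)}{2p-\lambda(2p-1)}.
$$

ii. In general $v\le\frac{\bar a-3}{\bar a+1}$, with equality if and only if $\omega$ is constant.
\end{corollary}

\noindent\textbf{Remark.} The case $\lambda=1$ of part (i) is the formula $v=4p-3$ of \cite{P,C}.
\medskip

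For general environments, define $K(x,x)=1$ and
\begin{equation}\label{K}
K(x,y)=\prod_{z=x}^{y-1}\frac{y-z+1}{y-z+a_z},\qquad x<y.
\end{equation}

\begin{theorem}\label{general}
i. The functions
$$
M_n=\sum_{r=1}^n(-1)^{r-1}\sum_{0<y_1<\dots<y_r\le n}y_1\,K(0,y_1)K(y_1,y_2)\cdots K(y_{r-1},y_r)
$$
are nonnegative and nondecreasing in $n$. In every stationary, ergodic environment,
$$
v=\big(1+2\lim_{n\to\infty}\EE M_n\big)^{-1}.
$$

ii. Let $\omega$ have period $N$, with $\bar a=\frac1N\sum_{x=1}^Na_x>3$. The $N$ linear equations
\begin{equation}\label{system}
\sum_{y\ge x}K(x,y)\rho_y=1,\qquad x=1,\dots,N,
\end{equation}
have exactly one solution $\{\rho_y\}$ of period $N$, and
$$
\frac1v=1+\frac2N\sum_{x=1}^N\sum_{y>x}(y-x)K(x,y)\rho_y<\infty.
$$
\end{theorem}

The next theorem gives conditions for positive speed that are easier to check.

\begin{theorem}\label{threshold}
i. If $v>0$, then $\bar a>3$.

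ii. If for some $\theta>3$
\begin{equation}\label{sum}
\sum_{n=1}^\infty\PP(a_1+\dots+a_n\le\theta n)<\infty,
\end{equation}
then $v>0$.

iii. If $v>0$, then \eqref{sum} holds for every $\theta<2$, with $a_x$ replaced by $\max(a_x,1)$.
\end{theorem}

\noindent\textbf{Remark.} Suppose that \eqref{sum} holds for all $\theta<\bar a$. Then $v>0$ if and only if $\bar a>3$. This applies to all IID and periodic environments, to stationary irreducible finite Markov chains, and to continuous functions of a uniquely ergodic system, such as quasi-periodic environments. The constant $3$ in part (ii) cannot be lowered, as $\omega\equiv\frac34$ shows. Part (iii) shows that a condition of the form \eqref{sum} is unavoidable.
\medskip

The last theorem determines what the distribution of $\omega(0)$ alone implies about positive speed.

\begin{theorem}\label{marginal}
Fix the distribution of $\omega(0)$, and consider all stationary, ergodic environments with this one-site distribution.

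i. At least one of them has $v>0$ if and only if $\bar a>3$.

ii. All of them have $v>0$ if and only if $\omega(0)>\frac34$ a.s.\ and $\EE\frac1{4\omega(0)-3}<\infty$.
\end{theorem}

\noindent\textbf{Remark 1.} In particular, the statement ``$v>0$ if and only if $\bar a>3$'' is false for general stationary, ergodic environments. Our counterexamples use long constant blocks, an idea that is known for ordinary cookie stacks \cite{MPV,T}.
\medskip

\noindent\textbf{Remark 2.} Two questions remain. For the environments not decided by Theorems \ref{threshold} and \ref{marginal}, we have no test for $v>0$ simpler than Theorem \ref{general}. We also do not know whether Corollary \ref{cor}(ii) holds without independence.
\medskip

In section 2 we represent the number of left jumps as a signed mixture of geometric distributions, and we prove Lemma \ref{basic}. Theorem \ref{tr} is proved in section 3, the formulas for the speed in section 4, and Theorems \ref{threshold} and \ref{marginal} in section 5.

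\section{A Representation Result and the Proof of Lemma \ref{basic}}

We use the usual construction by arrows and the associated branching processes, which we take from \cite{KKS,BS,KZ,ABO}. Given $\omega$, attach independent infinite sequences of arrows to the sites. At $x$, the arrows point right with probability $\omega(x)$ until the first left arrow has appeared, and the later ones are fair. On its $k$-th visit to $x$ the walk follows the $k$-th arrow there. Almost surely each site has infinitely many arrows of both kinds. The environment and the arrows are jointly ergodic, since they form a factor of the product of $\omega$ with an IID sequence.

For $i,j\ge0$, let $F_x(j)$ be the number of left arrows at $x$ before the $(j+1)$-th right arrow. Let $G_x(i)$ be the number of right arrows before the $i$-th left arrow, with $G_x(0)=0$. Both functions are nondecreasing, and
\begin{equation}\label{dual}
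F_x(j)<i\iff j<G_x(i).
\end{equation}
Let $g_k$ be the geometric distribution on $\{0,1,\dots\}$ with mean $k$. Thus $g_k([i,\infty))=(\frac k{k+1})^i$ for $i\ge1$, and $g_0$ is the unit mass at $0$. Under $P^\omega$, for $i\ge1$, the variable $G_x(i)$ is a sum of $i$ independent geometric variables. The first has mean $a_x$ and the others have mean $1$.

The number of left arrows between the $l$-th and $(l+1)$-th right arrows has conditional mean $2(1-\omega(x))$ if the first $l$ arrows all point right, and $1$ otherwise. Summing over $l=0,\dots,j$ gives the first of the formulas
\begin{equation}\label{meanF}
\begin{aligned}
&E^\omega F_x(j)=j+1-(a_x-1)\big(1-\omega(x)^{j+1}\big),\\
&P^\omega(F_x(j)=0)=\omega(x)^{j+1}.
\end{aligned}
\end{equation}
Also, $F_x(j)$ is stochastically dominated by $1$ plus a sum of $j+1$ independent $g_1$ variables. Hence
\begin{equation}\label{L2}
E^\omega\max(F_x(j),1)^2\le(j+2)^2+2(j+1)\le(j+3)^2.
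\end{equation}

For integers $x\le n$, define
\begin{equation}\label{U}
U_n^n=0,\qquad U_x^n=F_x(U_{x+1}^n),\quad x<n.
\end{equation}
If $0\le x\le n$ and $T_n<\infty$, then $U_x^n$ is the number of left jumps from $x$ before $T_n$. Indeed, for $x<n$ the walk has by then made one more jump from $x$ to $x+1$ than from $x+1$ to $x$, and its last jump from $x$ was to the right. The variables $U_x^n$ are nondecreasing in $n$. By \eqref{L2} and Minkowski's inequality, $E^\omega(U_x^n)^2\le9(n-x)^2$. Put
$$
m_x^n=E^\omega U_x^n,\quad B_x^n=E^\omega\binom{U_x^n}2,\quad \gamma_x^n=P^\omega(U_x^n=0),\quad u_n=\EE U_0^n.
$$
For fixed $x$ and $n$, the first three are bounded functions of $\omega$. From \eqref{meanF},
\begin{equation}\label{first}
m_x^n=m_{x+1}^n+1-(a_x-1)(1-\gamma_x^n),\qquad x<n.
\end{equation}
Averaging and using stationarity, we get
\begin{equation}\label{increment}
0\le u_n-u_{n-1}=1-\EE(a_0-1)(1-\gamma_0^n),\qquad n\ge1.
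\end{equation}

Let $\Pi_x(j,i)=P^\omega(F_x(j)=i)$. All entries of this stochastic matrix are positive. The following proposition is the source of our formulas.

\begin{proposition}\label{mix}
For $k\ge0$,
\begin{equation}\label{step}
g_k\Pi_x=\frac{k+2}{k+1+a_x}\,g_{k+1}+\frac{a_x-1}{k+1+a_x}\,g_0,\qquad (g_k\Pi_x)(\{0\})=\frac{a_x}{k+1+a_x}.
\end{equation}
Let $\{\rho_y^n\}_{y\le n}$ be the solution of the triangular system $\sum_{y=x}^nK(x,y)\rho_y^n=1$, $x\le n$. Then the distribution of $U_x^n$ under $P^\omega$ is
\begin{equation}\label{mixture}
\sum_{y=x}^nK(x,y)\rho_y^n\,g_{y-x}.
\end{equation}
Furthermore, for $x<n$ we have $\rho_x^n=(1-1/a_x)\gamma_x^n$ and
\begin{equation}\label{second}
B_x^n+a_xm_x^n=B_{x+1}^n+3m_{x+1}^n+2.
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ have distribution $g_k$, independently of the arrows. By \eqref{dual}, for $i\ge1$,
\begin{align*}
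P^\omega(F_x(J)\ge i)=E^\omega\Big(\frac k{k+1}\Big)^{G_x(i)}
&=\frac{k+1}{k+1+a_x}\Big(\frac{k+1}{k+2}\Big)^{i-1}\\
&=\frac{k+2}{k+1+a_x}\Big(\frac{k+1}{k+2}\Big)^{i}.
\end{align*}
This gives \eqref{step}. Formula \eqref{mixture} follows by downward induction on $x$. The terms with $y>x$ are correct because $K(x,y)=\frac{y-x+1}{y-x+a_x}K(x+1,y)$, and the coefficient of $g_0$ is then fixed by the total mass being $1$. In \eqref{step}, the coefficient of $g_0$ is $1-1/a_x$ times the mass at $0$. By linearity, $\rho_x^n=(1-1/a_x)\gamma_x^n$.

Both sides of \eqref{second} are linear in the distribution of $U_{x+1}^n$, so it is enough to check the identity when that distribution is $g_k$. Since $E\binom J2=k^2$, it then reads
$$
\frac{k+2}{k+1+a_x}\big((k+1)^2+a_x(k+1)\big)=k^2+3k+2,
$$
which is true.
\end{proof}

We also need the probability of a long retreat, computed as in \cite[section 4]{P}. Let $n\ge0$ and suppose that $T_n<\infty$. For $y\le n$, put $b_y=1$ if the walk jumped left from $y$ before $T_n$, and $b_y=a_y$ otherwise. Given $\omega$ and the path up to $T_n$, the probability that the walk afterwards reaches $x-1$ before $n+1$ is
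\begin{equation}\label{retreat}
\prod_{y=x}^n\frac{n+1-y}{n+1-y+b_y},\qquad x\le n.
\end{equation}
To see this, consider the first time from $T_n$ onward that the walk is at $y$. All sites in $(y,n]$ are then fair, and the odds at $y$ are $b_y$. With $r=n+1-y$, the probability $h$ of going on to $y-1$ before $n+1$ satisfies $h=\frac1{1+b_y}+\frac{b_y}{1+b_y}\frac{r-1}rh$. Hence $h=\frac r{r+b_y}$.
\medskip

\noindent\textbf{Proof of Lemma \ref{basic}.} \emph{(i).} We have $b_y=a_y$ for all but finitely many $y$. By the ergodic theorem, $\sum_{y\le n}a_y/(n+1-y)=\infty$ a.s. So \eqref{retreat} tends to $0$ as $x\to-\infty$. Since the walk cannot stay in a finite interval, induction gives $T_n<\infty$ a.s.\ for all $n\ge0$.

Let $U_x=\lim_nU_x^n$. For $x\ge0$ this is the total number of left jumps from $x$. By \eqref{U}, $U_x<\infty$ if and only if $U_{x+1}<\infty$. Thus $\{U_0<\infty\}$ is shift invariant and has probability $0$ or $1$. If all $U_x$ are finite, then $X_n\to\infty$, because the walk reaches every positive site. If $U_0=\infty$, then $0$ is visited infinitely often. So is every other site, because each site has infinitely many arrows of both kinds.

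\emph{(ii).} The time $T_n$ equals $n$ plus twice the number of earlier left jumps. Hence $T_n\ge n+2\sum_{x=0}^{n-k}U_x^{x+k}$ for each $k$. Applying the ergodic theorem and letting $k\to\infty$, we get $\liminf T_n/n\ge1/v$. Therefore $\limsup X_n/n\le v$.

Suppose that $v>0$. Then $X_n\to\infty$, so the walk makes finitely many jumps from negative sites. As $U_x^n\le U_x$, the ergodic theorem gives $T_n/n\to1/v$. For $T_n\le t<T_{n+1}$ we have $n-(T_{n+1}-T_n)\le X_t\le n$, and so $X_t/t\to v$.

If $v=0$, it remains to show that $\liminf X_n/n\ge0$. Put $R_x^0=0$ and $R_x^k=G_x(R_{x-1}^{k-1}+1)$ for $k\ge1$. Since $E^\omega G_x(i+1)=i+a_x$, we have $\EE R_0^k=k\bar a$. If $x\le0$ and $T_{x-k}<\infty$, then $R_x^k$ is the number of right jumps from $x$ before $T_{x-k}$. Thus $T_{-n}\ge\sum_{x=k-n}^0R_x^k$, and $\liminf T_{-n}/n\ge k\bar a$ for every $k$. Hence $T_{-n}/n\to\infty$, which gives the claim.
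\hfill$\square$

\section{Proof of Theorem \ref{tr}}

Suppose first that the walk is recurrent. Then $\gamma_0^n\to0$ a.s. The integrand in \eqref{increment} is at least $-1$, so Fatou's lemma gives $\bar a-1\le1$. This is a form of Zerner's bound \cite{Z} on the drift used per site. By Lemma \ref{basic}, it remains to show that if $U_0<\infty$ a.s., then $\bar a>2$. We may assume that $\bar a<\infty$.

Define
$$
\widehat F_x(j)=\begin{cases}\max(F_x(j),1),&a_x\le1,\\ F_x(j),&a_x>1,\end{cases}
\qquad
\beta_x=\begin{cases}a_x,&a_x\le1,\\ a_x-1,&a_x>1.\end{cases}
$$
By \eqref{meanF},
\begin{equation}\label{floor}
E^\omega\widehat F_x(j)=j+2-a_x+\beta_x\,\omega(x)^{j+1}.
\end{equation}
The purpose of the modification is that $\beta_x>0$ at every site. Let $W_n^n=0$ and $W_x^n=\widehat F_x(W_{x+1}^n)$ for $x<n$. Again $W_x^n$ increases with $n$ to a limit $W_x$, and $\{W_0<\infty\}$ is shift invariant.

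We claim that $W_0<\infty$ a.s. Choose $i$ with $\PP(U_0<i)>0$, and define
$$
V_0=i,\qquad V_{x+1}=G_x(V_x),\quad x\ge0.
$$
By \eqref{dual}, $U_x^n<V_x$ if and only if $U_{x+1}^n<V_{x+1}$. Thus $U_0^n<i$ if and only if $V_n>0$. Consequently, with positive probability $V$ never vanishes.

If $V_x=1$ and $a_x\le1$, then given $\omega$ and $V_0,\dots,V_x$, the probability that $V_{x+1}=0$ is $1-\omega(x)\ge\frac12$. By the conditional Borel--Cantelli lemma, there are a.s.\ only finitely many such $x$ on the event that $V$ never vanishes. Hence for some $x_0\ge0$ the event
$$
A=\{V_x\ge1\text{ for all }x\ge0,\text{ and }V_x\ge2\text{ for all }x\ge x_0\text{ with }a_x\le1\}
$$
has positive probability. On $A$ we have $W_x^n<V_x$ for $x_0\le x\le n$, by downward induction. This is clear for $x=n$. If $W_{x+1}^n<V_{x+1}$, then $F_x(W_{x+1}^n)<V_x$ by \eqref{dual}, and the same holds for $\widehat F_x$ because $V_x\ge2$ when $a_x\le1$. So $W_{x_0}<\infty$ on $A$, and the claim follows from ergodicity.

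Now put $w_n=\EE W_0^n$. By \eqref{floor}, stationarity and dominated convergence,
$$
w_n-w_{n-1}=2-\bar a+\EE\,\beta_0\,\omega(0)^{W_1^n+1}\longrightarrow2-\bar a+\EE\,\beta_0\,\omega(0)^{W_1+1}.
$$
On the other hand, $W_0^n/n\to0$ a.s.\ by the claim, and $\EE(W_0^n/n)^2\le9$ by \eqref{L2}. Hence $w_n/n\to0$, and the limit above must be $0$. Since $W_1<\infty$ a.s., we conclude that
$$
\bar a=2+\EE\,\beta_0\,\omega(0)^{W_1+1}>2.
$$
\hfill$\square$

\section{Proofs of Theorems \ref{iid} and \ref{general}}

\noindent\textbf{Proof of Theorem \ref{iid}.}
Let $\kappa_k=\EE\frac{k+2}{k+1+a_0}$, so that $c_{k+1}=\kappa_kc_k$. Applying monotone convergence on $\{a_0\ge1\}$ and bounded convergence on $\{a_0<1\}$, we find that
$$
k(1-\kappa_k)=\EE\,\frac{k(a_0-1)}{k+1+a_0}\longrightarrow\bar a-1.
$$
Therefore
\begin{equation}\label{decay}
\lim_{k\to\infty}\frac{\log c_k}{\log k}=1-\bar a\in[-\infty,-1).
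\end{equation}
So $\sum c_k<\infty$, and $\sum kc_k<\infty$ if $\bar a>3$. If $\bar a\le3$, Jensen's inequality gives $c_k\ge\prod_{j=1}^k\frac{j+1}{j+3}=\frac6{(k+2)(k+3)}$, and so $\sum kc_k=\infty$.

By independence, under $\PP$ the sequence $U_n^n,U_{n-1}^n,\dots,U_0^n$ is a Markov chain started at $0$. Its transition matrix $\Pi=\EE\Pi_0$ has positive entries. By \eqref{step}, $g_k\Pi=\kappa_kg_{k+1}+(1-\kappa_k)g_0$. Consider the probability measure
$$
\pi=\frac{\sum_{k\ge0}c_kg_k}{\sum_{k\ge0}c_k}.
$$
Since $c_k\kappa_k=c_{k+1}$, the probability measures $\pi\Pi$ and $\pi$ agree on $\{1,2,\dots\}$, and so they are equal. By the convergence theorem for Markov chains, $U_0=\lim U_0^n$ has distribution $\pi$. Thus $\EE U_0=\sum kc_k/\sum c_k$, and Lemma \ref{basic} gives the formula for $v$. The second formula in \eqref{iidformula} follows from $\{T_{-1}=\infty\}=\{U_0=0\}$ and $g_k(\{0\})=\frac1{k+1}$.
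\hfill$\square$
\medskip

\noindent\textbf{Proof of Corollary \ref{cor}.}
\emph{(i).} Put $q=\frac p{1-p}$ and $d=\bar a-1=\lambda(q-1)>2$. Then $(k+q)c_k=(k+q-d)c_{k-1}$ for $k\ge1$. Multiplying by $k$ and summing over $1\le k\le n$ gives
$$
\sum_{k=0}^{n-1}\big(1+q-d-(d-2)k\big)c_k=n(n+q)c_n.
$$
The right hand side tends to $0$ by \eqref{decay}. So $\EE U_0=\frac{1+q-d}{d-2}$ and $v=\frac{d-2}{2q-d}$, which is the stated formula.

\emph{(ii).} Let $c_k'$ correspond to the constant environment $a_x\equiv\bar a$. By (i), its speed is $\frac{\bar a-3}{\bar a+1}$. If $a_0$ is not constant, Jensen's inequality shows that $c_k/c_k'$ is strictly increasing in $k$. This implies that $\sum kc_k/\sum c_k>\sum kc_k'/\sum c_k'$.
\hfill$\square$
\medskip

\noindent\textbf{Proof of Theorem \ref{general}.}
\emph{(i).} The matrix $(K(x,y))_{0\le x\le y\le n}$ is the identity plus a nilpotent matrix. Inverting it by the Neumann series gives
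$$
\rho_y^n=\sum_{r\ge1}(-1)^{r-1}\sum_{y=y_1<\dots<y_r\le n}K(y_1,y_2)\cdots K(y_{r-1},y_r),
$$
where the term $r=1$ equals $1$. By \eqref{mixture}, $m_0^n=\sum_{y=1}^nyK(0,y)\rho_y^n=M_n$. Thus $M_n$ is nonnegative and increases to $E^\omega U_0$. Now apply Lemma \ref{basic}.

\emph{(ii).} By periodicity and summation by parts,
$$
\log K(x,x+k)=\sum_{j=1}^k\frac{1-a_{x+k-j}}j+O(1)=(1-\bar a)\log k+O(1).
$$
Hence $\sum_kkK(x,x+k)<\infty$. By Proposition \ref{mix}, the numbers $\rho_y^n$ are uniformly bounded. As $n\to\infty$ they converge to $\rho_y=(1-1/a_y)P^\omega(U_y=0)$, which has period $N$ in $y$. By dominated convergence, $\{\rho_y\}$ solves \eqref{system}, and
$$
E^\omega U_x=\sum_{y>x}(y-x)K(x,y)\rho_y.
$$
Averaging over a period and applying Lemma \ref{basic} gives the formula for $v$.

For uniqueness, let $\{\rho_y'\}$ be any solution of period $N$, and put $\nu_x=\sum_{y\ge x}K(x,y)\rho_y'g_{y-x}$. These are finite signed measures of total mass $1$, and $\nu_{x+N}=\nu_x$. As in the proof of Proposition \ref{mix}, $\nu_x=\nu_{x+1}\Pi_x$ and $\rho_x'=(1-1/a_x)\nu_x(\{0\})$. So $\nu_x$ is invariant for $\Pi_{x+N-1}\cdots\Pi_x$. An irreducible stochastic matrix has at most one invariant finite signed measure of total mass $1$. Therefore $\nu_x$ is uniquely determined, and so is $\rho_x'$.
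\hfill$\square$

\section{Proofs of Theorems \ref{threshold} and \ref{marginal}}

By Lemma \ref{basic}, $v>0$ if and only if the nondecreasing sequence $\{u_n\}$ is bounded.
\medskip

\noindent\textbf{Proof of Theorem \ref{threshold}.}
\emph{(i).} Suppose that $v>0$ and $\bar a\le3$. Put $d_0=1$ and $d_n=u_n-u_{n-1}$ for $n\ge1$, so that $\sum d_n<\infty$. The number $d_{n+1}$ is the expected number of left jumps from $0$ between $T_n$ and $T_{n+1}$. After each such jump the walk returns to $0$ and finds the sites $0,\dots,n$ fair. It then makes another such jump with probability $\frac{n+1}{n+2}$. So, given that there is at least one such jump, their expected number is $n+2$. By \eqref{retreat},
$$
d_{n+1}=\EE\prod_{j=1}^{n+1}\frac{j+1}{j+b_{n+1-j}}\ge\EE\exp\Big(-\sum_{j=1}^{n+1}\frac{b_{n+1-j}-1}{j+1}\Big).
$$
For $0\le y\le n$ we have $b_y-1=(a_y-1)1_{\{U_y^n=0\}}$. By stationarity and \eqref{increment},
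$$
\EE(b_{n+1-j}-1)=\EE(a_0-1)\gamma_0^{j-1}=\bar a-2+d_{j-1}\le1+d_{j-1}.
$$
For $j=1$ this uses $\gamma_0^0=d_0=1$. Jensen's inequality now gives
$$
d_{n+1}\ge\exp\Big(-\sum_{j=1}^{n+1}\frac1{j+1}-\sum_{j\ge0}d_j\Big)\ge\frac c{n+2}
$$
with $c>0$. This contradicts $\sum d_n<\infty$.

\emph{(ii).} Fix $\eta\in(3,\theta)$ and let
$$
H_x=\sup_{n\ge0}\sum_{y=x-n+1}^x(\eta-a_y)\ge0.
$$
We first show that $\EE H_0<\infty$. Put $S_n=a_0+\dots+a_{1-n}$ and $L=\#\{n\ge1:S_n\le\theta n\}$. By \eqref{sum}, $\EE L<\infty$. If $S_n<\eta n$, then $S_l\le S_n\le\theta l$ for all $l\in[\eta n/\theta,n]$, so that $L\ge(1-\eta/\theta)n$. Hence $H_0\le\eta L/(1-\eta/\theta)$, which is integrable.

Next we average \eqref{second}. Since $\EE B_0^n\ge\EE B_0^{n-1}=\EE B_1^n$, we obtain
\begin{equation}\label{upper}
\EE a_0m_0^n\le3u_{n-1}+2\le3u_n+2.
\end{equation}
The definition of $H$ gives $a_0\ge\eta+H_{-1}-H_0$. By \eqref{first}, $m_1^{n+1}\ge m_1^n\ge m_0^n-2$. Using stationarity, we get
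$$
\EE a_0m_0^n\ge\eta u_n+\EE H_0(m_1^{n+1}-m_0^n)\ge\eta u_n-2\EE H_0.
$$
Together with \eqref{upper}, this gives $(\eta-3)u_n\le2+2\EE H_0$ for all $n$. So $v>0$.

\emph{(iii).} By \eqref{first}, $m_x^n\ge m_{x+1}^n+2-\max(a_x,1)$. Thus $\sum_{x=0}^{n-1}\max(a_x,1)\le\theta n$ implies $E^\omega U_0\ge(2-\theta)n$. The series in question is therefore at most $\EE U_0/(2-\theta)$.
\hfill$\square$
\medskip

\noindent\textbf{Proof of Theorem \ref{marginal}.}
Part (i) follows from Theorems \ref{iid} and \ref{threshold}(i). Since $\frac1{a_0-3}=\frac{1-\omega(0)}{4\omega(0)-3}$, the condition in part (ii) is equivalent to
\begin{equation}\label{Gamma}
a_0>3\text{ a.s.}\quad\text{and}\quad\Gamma\equiv\EE\,\frac1{a_0-3}<\infty.
\end{equation}

Assume \eqref{Gamma}. Let $\mu_x^n(k)=K(x,x+k)\rho_{x+k}^n$ for $0\le k\le n-x$, and $\mu_x^n(k)=0$ for larger $k$. Since $a_y>1$ for all $y$, Proposition \ref{mix} shows that $\mu_x^n$ is a probability distribution with mean $m_x^n$. By \eqref{K},
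\begin{equation}\label{rec}
(k+a_0)\mu_0^n(k)=(k+1)\mu_1^n(k-1),\qquad k,n\ge1.
\end{equation}
Put
$$
C_x^n=\sum_{k,l\ge1}\frac{k^2l^2}{k+l}\,\mu_x^n(k)\mu_x^n(l).
$$
Multiply \eqref{rec} by the same identity with $l$ in place of $k$, multiply by $\frac{kl}{k+l}$, and sum over $k,l\ge1$. The left hand side is at least $C_0^n+a_0(m_0^n)^2$. The right hand side equals
$$
\sum_{k,l\ge0}\frac{(k+1)(k+2)(l+1)(l+2)}{k+l+2}\,\mu_1^n(k)\mu_1^n(l).
$$
Expanding both sides shows that
$$
(k+1)(k+2)(l+1)(l+2)\le k^2l^2+(k+l+2)(3kl+2k+2l+2).
$$
Hence
$$
C_0^n+a_0(m_0^n)^2\le C_1^n+3(m_1^n)^2+4m_1^n+2.
$$
Taking expectations and using stationarity and $m_0^{n-1}\le m_0^n$, we get
$$
\EE(a_0-3)(m_0^n)^2\le\EE C_0^{n-1}-\EE C_0^n+4u_n+2.
$$
By the Cauchy--Schwarz inequality, the left hand side is at least $u_n^2/\Gamma$. Since $C_0^0=0$ and $C_0^n\ge0$, summation gives
$$
\sum_{n=1}^r\big(u_n^2/\Gamma-4u_n-2\big)\le0\qquad\text{for all }r.
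$$
This is impossible if $u_n\to\infty$. So $v>0$.

Now assume that \eqref{Gamma} fails. Let $h_k(a)$ be the value of $M_k$ in the constant environment $a_x\equiv a$. By Corollary \ref{cor} and Theorem \ref{threshold}(i), $h_k(a)$ increases with $k$ to $\frac2{a-3}$ if $a>3$, and to $\infty$ otherwise. Hence there are integers $1\le k_1<k_2<\cdots$ with $\EE h_{k_j}(a_0)\ge4^j$.

Partition $\ZZ$ into blocks by a stationary renewal process in which a block has length $2k_j$ with probability proportional to $2^{-j}/k_j$, $j\ge1$. The mean length is finite. Let $\omega$ be constant on each block. Take its values on the blocks to be IID with the given distribution, independently of the partition. This environment is stationary and ergodic and has the required one-site distribution.

The sites $0,\dots,k_j-1$ lie in a single block with probability at least $c2^{-j}$, where $c>0$ does not depend on $j$. On that event $M_{k_j}=h_{k_j}(a_0)$, and $a_0$ is independent of the event. Therefore $\EE M_{k_j}\ge c2^j\to\infty$, and $v=0$ by Theorem \ref{general}.
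\hfill$\square$

\end{document}
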